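\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Yule}{\mathrm{Yule}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{Group elimination in exchangeable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exchangeable random hierarchy has the group elimination property if, when a given set of labels is conditioned to form a clade and is then deleted, what remains has its unconditioned law. A conjecture going back to Aldous in 1996 states that the Yule, uniform and comb models are the only binary examples. We disprove it by constructing two one-parameter families of examples. We then find all examples, binary or not, that have the Markov branching property. They include the stable trees, the $k$-ary continuum trees of Haas and Stephenson, the $(\alpha,\alpha)$-strings of beads, and several further families. Exactly three are binary, and these are Aldous's three. The classification works by attaching a graded Lie algebra to the hierarchy. Outside of one family this is the positive part of the Witt algebra, and the splitting rules are read off from its cocycles, among them the Schwarzian derivative.
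\end{abstract}
\maketitle

\section{Introduction}

This paper is about random trees whose law is unaffected by the extinction of a clade. We answer Aldous's question of whether three classical models are the only binary trees of this kind, and we determine all such trees that are generated by recursive splitting.

\begin{definition}\label{def:hier}
A \emph{hierarchy} on a finite set $S$ is a family $\cH$ of subsets of $S$ that includes $\varnothing$, $S$ and the singletons, and in which any two members are nested or disjoint. Its non-empty members are its \emph{groups}, or clades. They are the vertices of a rooted tree with leaf set $S$, and $\cH$ is \emph{binary} if this tree is. The \emph{restriction} of $\cH$ to $A\subseteq S$ is $\{G\cap A\colon G\in\cH\}$.

An \emph{exchangeable hierarchy} is a random sequence $(\cH_n,\,n\ge1)$ such that $\cH_n$ is a hierarchy on $[n]=\{1,\dots,n\}$, its law is invariant under relabeling, and it is the restriction of $\cH_{n+1}$. We identify exchangeable hierarchies that have the same law.
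\end{definition}

Forman, Haulk and Pitman \cite{FHP} showed that every exchangeable hierarchy arises by sampling from a random weighted real tree. Forman \cite{Forman} showed that it encodes exactly the mass-structure of that tree, and that the tree is unique if taken to be an interval partition tree. These results are the analogue of Kingman's paintbox theorem, and like that theorem they describe a very large class of laws. For partitions, the most useful laws are singled out by their behavior under deletion. Kingman \cite{Kingman} characterized the Ewens sampling formula by its invariance under removal of a block, and the two-parameter family has a similar characterization \cite{GHP}. Aldous \cite{Aldous} proposed the corresponding axiom for trees.

\begin{definition}\label{def:GE}
For $k\ge0$ and $m\ge1$, let $B=\{k+1,\dots,k+m\}$ and $c(k,m):=\BP(B\in\cH_{k+m})$. An exchangeable hierarchy has the \emph{group elimination property} if
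\begin{equation}\label{eq:GE}
 \BP(B\in\cH_{k+m},\ \cH_k=t)=c(k,m)\,\BP(\cH_k=t)
\end{equation}
for all $k,m\ge1$ and all hierarchies $t$ on $[k]$.
\end{definition}

One may equally start from a sequence of exchangeable laws, one for each $n$, and read $\cH_k$ on the left of \eqref{eq:GE} as a restriction. The case $m=1$ then says that the laws are consistent, so they define an exchangeable hierarchy.

Aldous noted three binary examples: the Yule model, which is the tree shape of Kingman's coalescent; the uniform distribution on binary hierarchies, which is sampled from the Brownian continuum random tree; and the uniformly labeled comb. He asked whether there are any others. That there are none has become known as Aldous's conjecture; see \cite[Section 3.3]{Pain} and \cite[Chapter 3]{Steel}. The conjecture is false, and the simplest counterexample can be checked directly.

\begin{example}\label{eg:ij}
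Give each binary hierarchy on $[n]$ probability proportional to $ij$, where $i$ and $j$ are the sizes of the two children of the root. Let $t$ be a binary hierarchy on $[k]$ with such sizes $i$ and $j$. To extend $t$ so that $B$ is a group, we choose a binary hierarchy on $B$, and we choose a group of $t$ to be the sibling of $B$. There are $2i-1$ groups on one side of the root, $2j-1$ on the other, and $[k]$ itself. For each hierarchy on $B$ the total weight is therefore
\[
 (2i-1)(i+m)j+(2j-1)\,i\,(j+m)+km=(2k+4m-2)\,ij,
\]
which proves \eqref{eq:GE}. The balanced shape on four leaves has probability $1/4$ here. In the Yule, uniform and comb models it has probability $1/3$, $1/5$ and $0$.
\end{example}

\begin{definition}\label{def:growth}
Fix $\theta\in[0,\infty)$. Starting with two leaves, grow a binary tree by repeatedly choosing a group, with probability proportional to a weight, and attaching a new leaf as its sibling. In both of the following models the group of all leaves has weight $\theta$.
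\begin{enumerate}[label=(\alph*)]
 \item In $\Yule(\theta)$, singletons have weight $1$ and the other proper groups have weight $0$.
 \item In $\Unif(\theta)$, all proper groups have weight $1$.
\end{enumerate}
The law on $[n]$ is obtained by stopping at $n$ leaves and labeling these uniformly at random.
\end{definition}

Thus $\Yule(0)$ is the Yule model, and $\Unif(1)$ is the uniform model by R\'emy's algorithm \cite{Remy}. Both families tend to the comb as $\theta\to\infty$. They differ from the cases $\alpha=0$ and $\alpha=\frac12$ of Ford's model \cite{Ford} only in the weight of the root.

\begin{theorem}\label{thm:counter}
For every $\theta\in[0,\infty)$, $\Yule(\theta)$ and $\Unif(\theta)$ are binary exchangeable hierarchies with the group elimination property. No two of these models coincide, and none is the comb.
\end{theorem}

Aldous's three models share a second property, which was the basis of the other models in \cite{Aldous}.

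\begin{definition}\label{def:MB}
For $n\ge2$, the \emph{first split} of $\cH_n$ is the partition of $[n]$ into maximal proper groups. An exchangeable hierarchy is \emph{Markov branching} if, given the first split of $\cH_n$, the restrictions to the blocks are independent, and a block of size $j$ carries a relabeled copy of $\cH_j$.
\end{definition}

Markov branching hierarchies are the genealogies of homogeneous fragmentations. They form an infinite-dimensional class, indexed by a dislocation measure and an erosion rate \cite{HMPW}. To list those with group elimination, we use the mass of the most recent common ancestor of two labels,
\[
 Y:=\lim_{n\to\infty}\frac1n\,\#\big(\text{smallest group of $\cH_n$ containing $1$ and $2$}\big).
\]
By de Finetti's theorem this limit exists, and $c(k,2)=\BE(1-Y)^k$.

\begin{theorem}\label{thm:class}
The Markov branching hierarchies with the group elimination property are exactly the following.
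\begin{enumerate}[label=(\alph*)]
 \item For each $\alpha\in[0,1]$, one hierarchy with $Y\sim\mathrm{Beta}(2,\alpha)$, where $Y=1$ if $\alpha=0$.
 \item For each integer $d\ge1$ and each $s\in\big(0,\frac1{d+1}\big]$, one hierarchy in which $Y$ has density proportional to $(1-y)^{s-1}\big(d-(d-1)y\big)$ on $(0,1)$.
 \item For each $\kappa\in\big(0,\frac12\big]$, two hierarchies in which $Y$ has law $\kappa\,dy+(1-\kappa)\delta_1$ on $[0,1]$; and for $\kappa=\frac23$, one such hierarchy.
 \item For each $\kappa\in\big(0,\frac38\big]$, one hierarchy in which $Y$ has law $\kappa(1-y^2)\,dy+\big(1-\frac{2\kappa}3\big)\delta_1$ on $[0,1]$.
\end{enumerate}
\end{theorem}

The proof gives all of the splitting rules explicitly. Family (a) consists of the $(\alpha,\alpha)$-strings of beads, with the star at $\alpha=0$ and the comb at $\alpha=1$. Family (b) contains the stable trees, at $d=1$, and the $(d+1)$-ary trees of Haas and Stephenson \cite{HS}, at $s=1/(d+1)$. Family (c) contains the nested Chinese restaurant process \cite{BGJ} with parameter $1$, and its isolated member is the Yule model. We have not seen the remaining models in the literature.

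\begin{theorem}\label{thm:binary}
The only binary Markov branching hierarchies with the group elimination property are the Yule, uniform and comb models.
\end{theorem}

So Aldous's list becomes correct once Markov branching is assumed. We do not classify the binary examples without this assumption; see Section \ref{sec:open}.

The closest earlier results that we know of characterize Markov branching trees by other properties: a Gibbs form for the splitting rule \cite{MPW}, or invariance under re-rooting \cite{HPW}. Family (a) is the counterpart of the compositions that are both regenerative and self-similar, which were identified by Gnedin and Pitman \cite{GPself}.

In Section \ref{sec:growth} we study how deletion interacts with the growth rules of Definition \ref{def:growth}. Section \ref{sec:lie} associates a Lie algebra with a Markov branching hierarchy that has group elimination. A theorem of Fialowski then leaves two cases, the easier of which gives family (a). Section \ref{sec:key} treats the other case in two propositions. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:comp} identifies the known models in the list and poses some questions. Throughout, $(x)_n=x(x+1)\cdots(x+n-1)$.

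\section{Growth with a weighted root}\label{sec:growth}

We use commutation relations between raising and lowering operators, in the manner of Stanley's differential posets \cite{Stanley}. A \emph{shape} is a binary hierarchy up to relabeling. Let $\cV_n$ be the real vector space with basis the shapes with $n$ leaves. Each such shape has $2n-1$ groups. For a group $A$ of a shape $t$, write $t^A$ for the result of attaching a new leaf as the sibling of $A$. Write $t\setminus A$ for the result of deleting $A$, and $t/A$ for the result of contracting $A$ to one leaf. For $t\in\cV_n$ and $1\le m<n$, set
\begin{gather*}
 \sL t:=\sum_{\#A=1}t^A,\qquad \sE t:=\sum_{A}t^A,\qquad \sR t:=\sum_{\#A=n}t^A,\\
 \sD_mt:=\sum_{\#B=m}t\setminus B,\qquad \sC_mt:=\sum_{\#B=m}t/B,
\end{gather*}
where all sums are over groups of $t$. Note that $\sC_1=n$ on $\cV_n$.

\begin{lemma}\label{lem:updown}
On $\cV_n$ with $n\ge2$,
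\[
 \sD_1\sR=\sR\sD_1+1,\qquad \sD_1\sL=\sL\sD_1+2n,\qquad \sD_1\sE=\sE\sD_1+4n-1.
\]
On $\cV_n$ with $n>m\ge2$,
\begin{align*}
 \sD_m\sR&=\sR\sD_m, & \sD_m\sL&=\sL\sD_m+(m-1)\sD_{m-1},\\
 \sC_m\sR&=\sR\sC_m, & \sD_m\sE&=\sE\sD_m+(2m-3)\sD_{m-1}+2\sC_m,\\
 && \sC_m\sE&=\sE\sC_m+(2m-3)\sC_{m-1}.
\end{align*}
\end{lemma}

\begin{proof}
Each left side, applied to $t$, is a sum over pairs $(A,B)$, with $A$ a group of $t$ and $B$ a group of $t^A$ of size $m$. Denote the new leaf by $*$.

Suppose first that $*\in B$. If $m=1$, deleting $B$ restores $t$. This contributes $1$, $n$ and $2n-1$ copies of $t$ for $\sR$, $\sL$ and $\sE$, respectively. If $m\ge2$, then $B=B'\cup\{*\}$, where $B'\supseteq A$ is a group of $t$ of size $m-1$. Deleting or contracting $B$ yields $t\setminus B'$ or $t/B'$. Given $B'$, the number of choices of $A$ is $0$ for $\sR$, $m-1$ for $\sL$, and $2m-3$ for $\sE$.

Now suppose that $*\notin B$. This means that $B$ is a group of $t$ and $A$ is not a proper subset of $B$. Fix $B$. The admissible $A$ correspond bijectively to the groups of $t/B$, which gives the terms $\sE\sC_m$ and $\sR\sC_m$. As for deletion, $t^B\setminus B=t/B$, while $t^A\setminus B=(t\setminus B)^{A\setminus B}$ for admissible $A\ne B$. For $\sR$ this gives $\sR\sD_m$. For $\sL$ it gives $\sL\sD_m$, plus $\sC_1$ if $m=1$. For $\sE$, the map $A\mapsto A\setminus B$ on admissible $A\neq B$ covers each group of $t\setminus B$ once, except that it covers the sibling $S$ of $B$ twice. Since $(t\setminus B)^S=t/B$, the total is $\sE\sD_m+2\sC_m$.
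\end{proof}

\begin{proposition}\label{prop:eigen}
Let $P_n\in\cV_n$ be the law of the shape with $n$ leaves under $\Yule(\theta)$, or under $\Unif(\theta)$. Then $\sD_mP_n\in\BR P_{n-m}$ for $1\le m<n$.
\end{proposition}

\begin{proof}
Let $\sU=\sL+\theta\sR$ in the first case and $\sU=\sE+(\theta-1)\sR$ in the second. Then $\sU P_n\in\BR P_{n+1}$ for $n\ge1$, and the multiple is positive for $n\ge2$. We use induction on $n$. In the second case we include in the hypothesis that $\sC_mP_n\in\BR P_{n-m+1}$ for $1\le m<n$.

Consider the claims for $n+1$. They hold when $m=n$, since $\cV_1$ and $\cV_2$ are one-dimensional. For $m<n$, Lemma \ref{lem:updown} expresses $\sD_m\sU P_n$ as a linear combination of $\sU\sD_mP_n$, of $\sD_{m-1}P_n$ (read as $P_n$ if $m=1$) and, in the second case only, of $\sC_mP_n$. All three lie in $\BR P_{n+1-m}$ by the hypothesis. In the second case, for $2\le m<n$,
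\[
 \sC_m\sU P_n=\sU\sC_mP_n+(2m-3)\sC_{m-1}P_n\in\BR P_{n+2-m},
\]
and the claim for $\sC_1$ is trivial.
\end{proof}

\section{The Lie algebra of a Markov branching hierarchy}\label{sec:lie}

For brevity, we call a Markov branching hierarchy with the group elimination property a \emph{solution}.

\subsection{Splitting rates}

In any hierarchy, distinct groups of equal size are disjoint. Hence $\binom{k+m}{m}c(k,m)\le\lfloor(k+m)/m\rfloor$, and in particular
\begin{equation}\label{eq:cbound}
 c(k,2)\le\frac1{k+1},\qquad c(k,m)\le\binom{k+m}{k}^{-1}\quad\text{for }m>k.
\end{equation}
Given a Markov branching hierarchy, set $\lambda_1:=0$, $\lambda_2:=1$, and $\lambda_{n+1}:=\lambda_n/(1-c(1,n))$ for $n\ge2$. Let $\pi=(n_1,\dots,n_r)$ be a tuple of positive integers with sum $n$. If $r\ge2$, let $w(\pi)$ be $\lambda_n$ times the probability that the first split of $\cH_n$ is a specified partition with these block sizes. For $r=1$, set $w(n):=-\lambda_n$. We write $(\pi,m)$ for $\pi$ with $m$ appended, and $\pi+_im$ for $\pi$ with $m$ added to $n_i$. The basic equation is
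\begin{equation}\label{eq:rec}
 w(\pi,m)+\sum_{i=1}^r c(n_i,m)\,w(\pi+_im)=\mu(k,m)\,w(\pi),\qquad k=n_1+\dots+n_r,
\end{equation}
for all $r\ge1$ and $m\ge1$. When $k=1$ the right side is understood to be $0$.

\begin{lemma}\label{lem:rec}
\begin{enumerate}[label=(\roman*)]
 \item Every solution satisfies \eqref{eq:rec} for unique numbers $\mu(k,m)\ge0$, $k\ge2$, and $\mu(k,1)=1$. The arrays $c$ and $\mu$ determine the solution.
 \item Conversely, let $w$ be a symmetric function of tuples with $w(1)=0$, $w(2)=-1$, $w(n)<0$ for $n\ge2$, and $w(\pi)\ge0$ for $r\ge2$. Suppose \eqref{eq:rec} holds for some arrays with $c(k,1)=\mu(k,1)=1$. Then $w$, $c$ and $\mu$ belong to a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P(t)$ for the probability of a hierarchy $t$. Let $t$ be a hierarchy on $[k]$, $k\ge2$, whose first split has blocks $A_i$ with sizes $\pi$ and restrictions $t_i$. Then $\lambda_kP(t)=w(\pi)\prod_iP(t_i)$. On the event in \eqref{eq:GE}, the first split of $\cH_{k+m}$ is $\{[k],B\}$, or $\{A_1,\dots,A_r,B\}$, or is obtained by adjoining $B$ to one $A_i$. If \eqref{eq:GE} holds for sizes below $k$, then $\lambda_{k+m}$ times the probability of this event is therefore
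\begin{equation}\label{eq:firstsplit}
 w(k,m)P(t)+\Big(w(\pi,m)+\sum_ic(n_i,m)\,w(\pi+_im)\Big)\prod_iP(t_i).
\end{equation}
The case $r=1$ of \eqref{eq:rec} reads
\begin{equation}\label{eq:twoblock}
 w(k,m)=c(k,m)\lambda_{k+m}-\mu(k,m)\lambda_k.
\end{equation}

(i) For $k=1$, \eqref{eq:twoblock} holds by definition. For $k\ge2$ we take it as the definition of $\mu$, and $\mu(k,1)=1$ by our choice of $\lambda$. Equating \eqref{eq:firstsplit} with $\lambda_{k+m}c(k,m)P(t)$, for $t_i$ of positive probability, gives \eqref{eq:rec}. Taking $\pi$ with $w(\pi)>0$ shows $\mu\ge0$. Finally, $c$ determines $\lambda$, and then \eqref{eq:rec} determines $w$ by induction on $r$.

(ii) Put $\lambda_n=-w(n)$. By \eqref{eq:rec} with $m=1$, the sum of $w$ over all partitions of $[n]$ is $0$ for every $n$. So $w/\lambda_n$ is a probability on partitions with at least two blocks, and we can build a random hierarchy on each $[n]$ by recursive splitting. Now \eqref{eq:GE} holds with the given $c$: for $k=1$ by \eqref{eq:twoblock}, and then by induction on $k$, using \eqref{eq:firstsplit}, \eqref{eq:rec} and \eqref{eq:twoblock}. The case $m=1$ gives consistency. Also $c(1,n)\lambda_{n+1}=w(1,n)=\lambda_{n+1}-\lambda_n$, so $\lambda$ is normalized as above.
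\end{proof}

We restate \eqref{eq:rec} in terms of polynomials. Let $p_1,p_2,\ldots$ be indeterminates, let $p_0:=1$, and set
\begin{equation}\label{eq:G}
 G_n:=\sum_{r\ge1}\frac1{r!}\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge1}}w(n_1,\dots,n_r)\,p_{n_1}\cdots p_{n_r},\qquad
 X_m:=\sum_{k\ge0}c(k,m)\,p_k\frac{\partial}{\partial p_{k+m}}.
\end{equation}
Since $c(0,m)=1$, comparing coefficients shows that \eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:XG}
 X_mG_{k+m}=\mu(k,m)\,G_k\qquad\text{for }k,m\ge1,
\end{equation}
where $G_1=0$.

\subsection{Commutation relations}

Deletion operators on trees are known to generate Lie algebras \cite{CK}. For a solution, the algebra has only one dimension in each degree.

\begin{lemma}\label{lem:comm}
For every solution and all $a,b\ge1$,
\[
 [X_b,X_a]=\big(c(b,a)-c(a,b)\big)X_{a+b}.
\]
Moreover, for $F=c$ with $k\ge0$, and for $F=\mu$ with $k\ge2$,
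\begin{equation}\label{eq:comm0}
 F(k,b)F(k+b,a)-F(k,a)F(k+a,b)=\big(c(b,a)-c(a,b)\big)F(k,a+b).
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B\subseteq[k+a+b]$ be disjoint, of sizes $a$ and $b$. By group elimination, $c(k+b,a)c(k,b)$ is the probability that $A$ is a group and that $B$ is a group once $A$ is deleted. Equivalently, $A$ is a group and so is at least one of $B$ and $A\cup B$. By Markov branching, given that $A\cup B$ is a group, the restriction to it is a copy of $\cH_{a+b}$. Thus
\[
 c(k+b,a)c(k,b)=\BP(A\text{ and }B\text{ are groups, }A\cup B\text{ is not})+c(k,a+b)\,c(b,a).
\]
The first term on the right is symmetric in $A$ and $B$, so \eqref{eq:comm0} holds for $c$. This says that the two derivations in the statement agree on every $p_n$, so they are equal. Applying them to $G_{k+a+b}$, and noting that $G_k\ne0$ for $k\ge2$, gives \eqref{eq:comm0} for $\mu$.
\end{proof}

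For $m,a,b\ge2$ we define
\[
 I(k,m):=\frac{c(k,m)}{\lambda_m},\quad J(k,m):=\frac{\mu(k,m)}{\lambda_m},\quad K(a,b):=\frac{\lambda_{a+b}}{\lambda_a\lambda_b}\big(c(b,a)-c(a,b)\big).
\]
For $F=I$ or $F=J$, equation \eqref{eq:comm0} with $a=1$, and with $a,b\ge2$, becomes
\begin{gather}
 F(k,m)=F(k+1,m)+F(k,m+1),\label{eq:pascal}\\
 F(k,b)F(k+b,a)-F(k,a)F(k+a,b)=K(a,b)F(k,a+b).\label{eq:comm}
\end{gather}
By \eqref{eq:pascal}, the formula $c(k,2)=\BE(1-Y)^k$, and Hausdorff's moment theorem, there is a finite measure $M$ on $[0,1]$ such that
\begin{equation}\label{eq:moments}
 I(k,m)=\BE\big[Y^{m-2}(1-Y)^k\big],\qquad J(k,m)=\int y^{m-2}(1-y)^{k-2}M(dy).
\end{equation}
Since $\lambda_m=1/I(0,m)$, Lemma \ref{lem:rec} shows that a solution is determined by $M$ and the law of $Y$. For $k,m\ge2$, \eqref{eq:twoblock} and the symmetry of $w$ give
\begin{gather}
 0\le\frac{w(k,m)}{\lambda_k\lambda_m}=\frac{\lambda_{k+m}}{\lambda_k}I(k,m)-J(k,m),\label{eq:w2}\\
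 J(k,m)-J(m,k)=K(m,k).\label{eq:sym}
\end{gather}
As the first split has two blocks with probability at most $1$, we also have
\begin{equation}\label{eq:mass}
 \sum_{m=2}^{n-2}\binom nm w(n-m,m)\le2\lambda_n.
\end{equation}

\begin{proposition}[Fialowski \cite{Fialowski}; see also Shalev and Zelmanov \cite{SZ}]\label{prop:fial}
Let $\mathfrak g=\bigoplus_{i\ge1}\mathfrak g_i$ be a graded Lie algebra over a field of characteristic zero, with $\dim\mathfrak g_i=1$ for all $i$ and $[\mathfrak g_1,\mathfrak g_i]=\mathfrak g_{i+1}$ for $i\ge2$. Then there is a basis $z_i\in\mathfrak g_i$ in which the non-zero brackets $[z_i,z_j]$, $i<j$, are given by one of the following:
\begin{enumerate}[label=(\roman*)]
 \item $[z_1,z_j]=z_{j+1}$ for $j\ge2$;
 \item $[z_1,z_j]=z_{j+1}$ for $j\ge2$, and $[z_2,z_j]=z_{j+2}$ for $j\ge3$;
 \item $[z_i,z_j]=(j-i)z_{i+j}$. This is the positive part of the Witt algebra.
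\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:dich}
For every solution, either $K\equiv0$ or there is $\kappa>0$ with
\begin{equation}\label{eq:witt}
 K(a,b)=\kappa\,\frac{(b-a)(a-2)!\,(b-2)!}{(a+b-2)!}=\kappa\int_0^1y^{a-2}(1-y)^{b-2}(1-2y)\,dy.
\end{equation}
In the second case, for $F=I$ or $F=J$ and each fixed $m\ge2$,
\begin{equation}\label{eq:asymp}
 F(k,m)=\kappa\,(m-2)!\,k^{1-m}\big(1+O(1/k)\big)\qquad\text{as }k\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$. By \eqref{eq:cbound}, $\lambda_{k+m}/\lambda_k=1+O(1/k)$ and $c(m,k)=O(k^{-m})$. Then $0\le J(m,k)\le c(m,k)\lambda_{k+m}/(\lambda_k\lambda_m)=O(k^{-m})$ by \eqref{eq:w2}. The definition of $K$ and \eqref{eq:sym} now give
\begin{equation}\label{eq:FK}
 F(k,m)=K(m,k)\big(1+O(1/k)\big)+O(k^{-m})\qquad\text{for }F=I,J.
\end{equation}

The derivations $Z_1=-X_1$ and $Z_m=-X_m/\lambda_m$, $m\ge2$, are linearly independent. They satisfy $[Z_1,Z_b]=Z_{b+1}$ and $[Z_a,Z_b]=K(a,b)Z_{a+b}$ for $a,b\ge2$, so Proposition \ref{prop:fial} applies to their span. Write $Z_1=t_1z_1$ and $Z_2=t_2z_2$, and put $\kappa=t_2/t_1^2\ne0$. In case (i), $K\equiv0$. In case (ii), $K(2,k)=\kappa$ for $k\ge3$. This contradicts \eqref{eq:FK}, because $I(k,2)\to0$ by \eqref{eq:cbound}. In case (iii), $Z_m=t_2t_1^{m-2}(m-2)!\,z_m$, which gives \eqref{eq:witt}. Then \eqref{eq:FK} gives \eqref{eq:asymp}, and $\kappa>0$ since $I\ge0$.
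\end{proof}

\subsection{The commutative case}

\begin{proposition}\label{prop:abelian}
A solution with $K\equiv0$ has $Y\sim\mathrm{Beta}(2,\alpha)$ for some $\alpha\in[0,1]$. For each such $\alpha$ there is exactly one solution with $K\equiv0$.
\end{proposition}

\begin{proof}
If $Y=1$ a.s., then $c(1,2)=0$. No three labels then carry a non-trivial group, so every $\cH_n$ is a star, and this is a solution. Otherwise $\BP(0<Y<1)>0$, as $\BP(Y=0)=0$ by \eqref{eq:cbound}, and so $I>0$ everywhere.

On a vector space with basis $v_0,v_1,\ldots$, define $x_mv_k:=I(k,m)v_{k+m}$. These operators are injective, and they commute by \eqref{eq:comm}. Let $Sv_k:=\sigma_kv_{k+1}$ with $\sigma_k:=I(k,3)/I(k+1,2)$, so that $x_3=x_2S$. Then $x_2x_mS=x_mx_3=x_2Sx_m$, so $x_m$ commutes with $S$. This means that $I(k,m)=C_m\sigma_k\cdots\sigma_{k+m-1}$ for constants $C_m>0$. Now \eqref{eq:pascal} reads $1/\sigma_{k+m}-1/\sigma_k=C_{m+1}/C_m$. Using $m=2$ and $m=3$, we find that $1/\sigma_k$ is proportional to $k+\alpha$ for some $\alpha>0$. Thus $I(k,2)=(\alpha)_2/(k+\alpha)_2$ and $Y\sim\mathrm{Beta}(2,\alpha)$. Since $c(1,2)=\alpha/(\alpha+2)\le\frac13$, we have $\alpha\le1$.

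It follows that $\lambda_n=(\alpha)_n/\big((\alpha)_2(n-1)!\big)\sim Cn^\alpha$, and \eqref{eq:w2} becomes
\[
 w(k,m)=\lambda_k\lambda_m\int y^{m-2}(1-y)^{k-2}M'(dy),\qquad M':=(\alpha)_2\,y(1-y)\,dy-M.
\]
All of these moments are non-negative, so $M'\ge0$. As $M\ge0$, the measure $M'$ is carried by $(0,1)$. Divide \eqref{eq:mass} by $\lambda_n^2$. The law of large numbers and Fatou's lemma give $\int(y(1-y))^{\alpha-2}M'(dy)=0$. So $M'=0$, which proves uniqueness.

For existence, let $\alpha\in(0,1]$. For $k,j\ge0$ with $k+j\ge1$, set
\begin{equation}\label{eq:string}
 \omega(k,j):=-\frac{(\alpha)_k(-\alpha)_j}{(\alpha)_2\,(k+j-1)!},
\end{equation}
which is non-negative when $j\ge1$. Writing $1^j$ for $j$ entries equal to $1$, let $w(k,1^j):=\omega(k,j)$ for $k\ge2$ and $w(1^n):=\omega(0,n)+n\,\omega(1,n-1)$. Let $w:=0$ when two entries exceed $1$. Then $w(1)=0$, and $w(n)=-\lambda_n$ for $n\ge2$. For $m\ge2$, put $c(k,m)=(\alpha)_m/(k+\alpha)_m$ and $\mu(k,m)=(\alpha)_m/(k)_m$. We have
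\[
 \omega(k+1,j)+\omega(k,j+1)=\omega(k,j),\qquad c(k,m)\,\omega(k+m,j)=\mu(k+j,m)\,\omega(k,j).
\]
The first identity gives \eqref{eq:rec} for $m=1$, and the second gives it for $m\ge2$. So Lemma \ref{lem:rec}(ii) applies. Finally, $K\equiv0$ because $c(a,b)=(\alpha)_a(\alpha)_b/(\alpha)_{a+b}$ is symmetric.
\end{proof}

\section{Two key propositions}\label{sec:key}

It remains to find the solutions that satisfy \eqref{eq:witt}. We first reduce to four explicit families of candidates, and then decide which candidates have non-negative splitting rates.

\begin{proposition}\label{prop:cand}
Suppose that a solution satisfies \eqref{eq:witt}. Then the law of $Y$ has a density $f$ on $[0,1)$, we have $M(dy)=(1-y)^2g(y)\,dy$, and one of the following holds.
\begin{enumerate}[label=(\Alph*)]
 \item $\BP(Y=1)=0$, and for some $s,\ell>0$,
 \[
  f(y)=\kappa(1-y)^{s-1}\big(1+(\ell-1)y\big),\qquad g(y)=\kappa(1-y)^{-1}\big(1+(\ell-1)y\big).
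 \]
 \item $\BP(Y=1)>0$ and $f=g=\kappa$.
 \item $\BP(Y=1)>0$, $f=\kappa$, and $g(y)=\kappa(1-y^2)$.
 \item $\BP(Y=1)>0$ and $f(y)=g(y)=\kappa(1-y^2)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:pos}
A law for $Y$ and a measure $M$ as in \textup{(A)--(D)} belong to a solution if and only if, respectively:
\begin{enumerate}[label=(\Alph*)]
 \item $d:=1/\ell$ is an integer and $s\le1/(d+1)$;
 \item $\kappa\le\frac12$;
 \item $\kappa\le\frac12$ or $\kappa=\frac23$;
 \item $\kappa\le\frac38$.
\end{enumerate}
\end{proposition}

Both proofs use the beta integral
\begin{equation}\label{eq:beta}
 \int_0^1y^{m-2}(1-y)^{k+s-1}\big(1+(\ell-1)y\big)dy=(m-2)!\,E_{s,\ell}(k,m),
\end{equation}
valid for $m\ge2$ and $k+s>0$, where
\[
 E_{s,\ell}(k,m):=\frac{k+s+\ell(m-1)}{(k+s)_m}.
\]

\subsection{Proof of Proposition \ref{prop:cand}}

The arrays $I$ and $J$ define modules over the positive Witt algebra with one-dimensional graded pieces. Such modules have been studied algebraically by Benoist \cite{Benoist} and Millionshchikov \cite{Mill}. In our setting, positivity allows a direct argument.

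\begin{lemma}\label{lem:module}
Let $F(k,m)=\int y^{m-2}(1-y)^{k-2}\nu(dy)$ for $k,m\ge2$, where $\nu$ is a finite measure on $[0,1]$. Suppose that $F$ satisfies \eqref{eq:comm} and \eqref{eq:asymp}, with $K$ as in \eqref{eq:witt}. Then for some $s\in\BR$ and $\ell>0$,
\[
 \nu(dy)=\kappa(1-y)^{s+1}\big(1+(\ell-1)y\big)dy\qquad\text{on }[0,1).
\]
\end{lemma}

\begin{proof}
Dividing $\nu$ by $\kappa$, we may assume $\kappa=1$. Write $b_k:=F(k,2)$.

\emph{Step 1: $k^2(b_k-1/k)$ converges.} Let $\varepsilon_1(k):=1$ and $\varepsilon_m(k):=(k+1)_{m-1}F(k,m)/(m-2)!$ for $m\ge2$. By \eqref{eq:asymp}, $\varepsilon_m(k)=1+O(1/k)$. Equations \eqref{eq:pascal} and \eqref{eq:comm}, the latter with $(a,b)=(2,3)$, become
\begin{gather}
 \varepsilon_m(k+1)-\varepsilon_m(k)=-\frac{m-1}{k+1}\big(\varepsilon_{m+1}(k)-\varepsilon_m(k)\big),\label{eq:eps1}\\
 \varepsilon_5(k)=(k+3)\,\varepsilon_3(k)\,\varepsilon_2(k+3)-(k+2)\,\varepsilon_2(k)\,\varepsilon_3(k+2).\label{eq:eps2}
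\end{gather}
By \eqref{eq:eps1}, all increments in $k$ are $O(k^{-2})$. Using \eqref{eq:eps1} again, for fixed $j$,
\[
 \varepsilon_m(k+j)=\varepsilon_m(k)-\frac{j(m-1)}k\big(\varepsilon_{m+1}(k)-\varepsilon_m(k)\big)+O(k^{-3}).
\]
Substituting in \eqref{eq:eps2} and suppressing the argument $k$, we get
\[
 \varepsilon_5=\varepsilon_2\varepsilon_3-3(\varepsilon_3-\varepsilon_2)+4(\varepsilon_4-\varepsilon_3)+O(k^{-2})
 =4\varepsilon_4-6\varepsilon_3+4\varepsilon_2-1+O(k^{-2}).
\]
Let $\xi_j(k)$ be the $j$th forward difference of $m\mapsto\varepsilon_m(k)$ at $m=1$. We have just shown that $\xi_4(k)=O(k^{-2})$. Taking differences of \eqref{eq:eps1} gives $\xi_j(k+1)-\xi_j(k)=-j(\xi_j(k)+\xi_{j+1}(k))/(k+1)$, and hence
\[
 \binom{k+1}{j}\xi_j(k+1)=\binom kj\xi_j(k)-\binom k{j-1}\xi_{j+1}(k).
\]
Summing over $k$, we find in turn that $\xi_3(k)=O(k^{-2})$, that $\xi_2(k)=O(k^{-2}\log k)$, and that $k\xi_1(k)$ converges. Since $b_k=(1+\xi_1(k))/(k+1)$, the claim follows.

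\emph{Step 2: the limit $m\to\infty$.} Put $K_m:=K(2,m)=(m-2)/(m(m-1))$. By Step 1, there is a constant $L$ such that $m^2(b_{k+m}-K_m)\to L-k$ for every fixed $k$. Apply \eqref{eq:comm} with $(a,b)=(2,m)$ and expand $F(k,m+2)=F(k,m)-2F(k+1,m)+F(k+2,m)$. This gives
\[
 (b_k+K_m)F(k+2,m)=2K_mF(k+1,m)+(b_{k+m}-K_m)F(k,m).
\]
As $b_k\sim1/k$, the measure $\nu$ charges $(0,1)$, so $F>0$. In terms of $\rho_k(m):=mF(k+1,m)/F(k,m)$ we obtain, as $m\to\infty$,
\begin{equation}\label{eq:rho}
 \big(b_k+o(1)\big)\rho_k(m)\rho_{k+1}(m)=\big(2+o(1)\big)\rho_k(m)+L-k+o(1).
\end{equation}
By Cauchy--Schwarz, $\rho_{k+1}(m)\ge\rho_k(m)$. So \eqref{eq:rho} shows that $\rho_k(m)$ is bounded in $m$. It also shows that $\liminf_m\rho_k(m)>0$ when $k>L$.

By \eqref{eq:pascal}, $F(k,m+1)/F(k,m)=1-\rho_k(m)/m$. Therefore
\begin{align*}
 \rho_k(m+1)-\rho_k(m)&=\frac{\rho_k(m)\big(1+\rho_k(m)-\rho_{k+1}(m)\big)}{m}+O(m^{-2})\\
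 &=\frac{q(\rho_k(m))+o(1)}{m},
\end{align*}
where $q(x)=x+x^2-(2x+L-k)/b_k$ by \eqref{eq:rho}. These steps tend to zero, and for large $m$ the sequence can cross a compact interval free of zeros of $q$ in one direction only. As $q$ has at most two zeros, $\rho_k(m)$ converges to a limit $r_k$. Since $\sum1/m$ diverges, $r_k(1+r_k-r_{k+1})=0$. For $k>L$ we have $r_k>0$, so $r_k=k+s$ for a constant $s$. Passing to the limit in \eqref{eq:rho} yields
\[
 b_k=\frac{k+2s+L}{(k+s)(k+s+1)}=E_{s,\ell}(k,2)\qquad\text{for large }k,\text{ where }\ell:=s+L.
\]
By \eqref{eq:beta} and uniqueness in the moment problem, $\nu$ has the stated density on $[0,1)$. If $\ell=0$, we may replace $(s,0)$ by $(s+1,1)$ without changing the density. Positivity near $y=1$ then forces $\ell>0$.
\end{proof}

\textbf{The measure $M$.} We first record an elementary fact. Suppose that $\ell>0$ and that $\nu(y)=(1-y)^p(1+(\ell-1)y)$ satisfies
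\begin{equation}\label{eq:reflect}
 \nu(y)-\nu(1-y)=1-2y\qquad\text{on }(0,1).
\end{equation}
Then $p=1$, or $(p,\ell)=(2,1)$, or $(p,\ell)=(3,2)$. Indeed, \eqref{eq:reflect} shows that $\nu(1-y)=y^p(\ell-(\ell-1)y)$ extends analytically to $y=0$ and vanishes there, so $p$ is a positive integer. If $p\ge2$, the coefficient of $y$ gives $\ell=p-1$. If $p\ge3$, the coefficient of $y^2$ gives $\binom p2=p(p-2)$, so $p=3$.

By \eqref{eq:sym} and \eqref{eq:witt}, the difference between $M$ and its reflection about $\frac12$ is $\kappa(1-2y)\,dy$. By Lemma \ref{lem:module}, $M$ has no atom at $0$, so it has none at $1$. The fact above now shows that $M(dy)=(1-y)^2g(y)\,dy$, where
\begin{equation}\label{eq:glist}
 g(y)=\kappa\,\frac{1+(\ell'-1)y}{1-y}\ \text{ with }\ell'>0,\quad\text{or}\quad g=\kappa,\quad\text{or}\quad g(y)=\kappa(1-y^2).
\end{equation}

\textbf{The law of $Y$.} Apply Lemma \ref{lem:module} to $(1-y)^2\BP(Y\in dy)$. We find that $Y$ has density $f(y)=\kappa(1-y)^{s-1}(1+(\ell-1)y)$ on $[0,1)$, with $\ell>0$, and with $s>0$ by integrability. Let $I^\circ(k,m):=\kappa(m-2)!\,E_{s,\ell}(k,m)$. Then $I=I^\circ$ for $k\ge1$, while $I(0,m)=I^\circ(0,m)+\BP(Y=1)$.

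For $I^\circ$, equation \eqref{eq:comm} is an identity between rational functions of $k$. It holds for $k\ge1$, so it holds at $k=0$. Subtracting it from the same equation for $I$ gives
\[
 \BP(Y=1)\,\big(I(b,a)-I(a,b)-K(a,b)\big)=0\qquad\text{for }a,b\ge2.
\]
So if $\BP(Y=1)>0$, then $(1-y)^2f(y)/\kappa$ satisfies \eqref{eq:reflect} with $p=s+1>1$. In that case $f=\kappa$ or $f(y)=\kappa(1-y^2)$.

\textbf{Matching $f$ with $g$.} We have $\lambda_n=1/I(0,n)\sim Cn^{\sigma}$, where $\sigma=s$ if $\BP(Y=1)=0$ and $\sigma=0$ otherwise. Fix $y\in(0,1)$ and let $m=\lfloor yn\rfloor$ and $k=n-m$. By concentration of beta distributions, $n\binom nmI(k,m)\to f(y)/y^2$ and $n\binom nmJ(k,m)\to g(y)/y^2$. So \eqref{eq:w2} gives
\[
 0\le\frac{n}{\lambda_n^2}\binom nmw(k,m)\longrightarrow\varphi(y):=y^{\sigma-2}\big(f(y)-(1-y)^\sigma g(y)\big).
\]
If $\BP(Y=1)=0$, then \eqref{eq:mass} and Fatou's lemma give $\int\varphi\le\lim2/\lambda_n=0$. Hence $\varphi=0$, which is case (A). If $\BP(Y=1)>0$, then $\varphi\ge0$ says that $g\le f$. By \eqref{eq:glist}, this leaves only (B), (C) and (D). \qed

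\subsection{Proof of Proposition \ref{prop:pos}}

Fix a candidate. Define $I$ and $J$ by \eqref{eq:moments}. For $m\ge2$, set $\lambda_m=1/I(0,m)$, $c(k,m)=\lambda_mI(k,m)$ and $\mu(k,m)=\lambda_mJ(k,m)$, and set $c(k,1)=\mu(k,1)=1$. We will construct a symmetric function $w$ that solves \eqref{eq:rec}, with $w(1)=0$ and $w(n)=-\lambda_n$. There is at most one such function. By Lemma \ref{lem:rec}, the candidate then belongs to a solution if and only if $w(\pi)\ge0$ whenever $r\ge2$.\smallskip

\textbf{Three series.} Let $h_1,h_2,\ldots$ be indeterminates, and put
\[
 h:=\sum_{n\ge1}h_nx^n,\qquad D:=x\frac{d}{dx},\qquad u:=1+Dh.
\]
For $m\ge1$, let $e_m$ be the derivation of $\BR[h_1,h_2,\ldots]$ defined, coefficient by coefficient, by $e_mh=x^mu$. We say that a series $Q=\sum_{n\ge1}Q_nx^n$ has \emph{type} $(s,\ell;a_m)$ if
\[
 e_mQ=x^m\big((D+s+\ell(m-1))Q+a_m\big)\qquad\text{for all }m\ge1.
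\]
We use the following series:
\begin{align*}
 \Phi_{s,\ell}&:=u^\ell e^{(s-\ell)h}-1 &&\text{of type }\big(s,\ell;\,s+\ell(m-1)\big),\\
 \Lambda_\eta&:=\log u+\eta h &&\text{of type }(0,0;\,m+\eta),\\
 S_\beta&:=D^2\log u-\tfrac12(D\log u)^2-\tfrac12\beta^2(u^2-1) &&\text{of type }\big(2,2;\,m(m^2-\beta^2)\big).
\end{align*}
They are versions of the classical tensor densities, logarithmic cocycle and Schwarzian derivative of the formal diffeomorphism $xe^h$; see \cite{OT}. To check the types, write $\gamma=\log u$ and use $Dx^m=x^m(D+m)$. We have $e_mh=x^m(Dh+1)$ and $e_m\gamma=x^m(D\gamma+m)$, which give the first two. The third follows from
\begin{gather*}
 e_mD^2\gamma=x^m\big(D^3\gamma+2mD^2\gamma+m^2D\gamma+m^3\big),\\
 e_m\tfrac12(D\gamma)^2=x^m(D\gamma)\big(D^2\gamma+mD\gamma+m^2\big),\qquad e_mu^2=x^m(D+2m)u^2.
\end{gather*}
Also, $D\Lambda_\eta+\eta=D\gamma+\eta u$, and a direct expansion then gives
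\begin{equation}\label{eq:miura}
 S_\eta=D^2\Lambda_\eta-\eta D\Lambda_\eta-\tfrac12(D\Lambda_\eta)^2\qquad\text{for }\eta\in\mathbb C.
\end{equation}

\textbf{Solving the recursion.} We attach two series to each candidate:
\[
\begin{array}{c|c|c|l}
 & Q & R & \\ \hline
 \text{(A)} & \Phi_{s,\ell} & \Phi_{0,\ell} & \\
 \text{(B)} & \Lambda_\eta & \Lambda_{-1} & 1+\eta=\kappa/(1-\kappa)\\
 \text{(C)} & \Lambda_\eta & S_1 & 1+\eta=\kappa/(1-\kappa)\\
 \text{(D)} & S_\beta & S_1 & 1-\beta^2=6\kappa/(3-2\kappa)
\end{array}
\]
Here $\eta>-1$ and $\beta^2<1$, and $\beta^2$ may be negative. Let $(s,\ell;a_m)$ be the type of $Q$ and $(s',\ell';a_m')$ that of $R$. In every case, $a_m>0$ for all $m$ and $a_1'=0$. By \eqref{eq:beta}, for $m\ge2$,
\begin{align*}
 I(k,m)&=\kappa(m-2)!\,E_{s,\ell}(k,m)&&\text{for }k\ge1,\\
 J(k,m)&=\kappa(m-2)!\,E_{s',\ell'}(k,m)&&\text{for }k\ge2.
\end{align*}
Moreover,
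\begin{equation}\label{eq:I0}
 I(0,m)=\kappa(m-2)!\,\frac{a_m}{a_1(s+1)_{m-1}}.
\end{equation}
In case (A) this is \eqref{eq:beta} again. In (B) and (C), both sides equal $(1-\kappa)(m+\eta)/(m-1)$. In (D), both equal $(1-\frac{2\kappa}3)(m^2-\beta^2)/(m^2-1)$.

The coefficient $Q_n$ is $a_nh_n$ plus a polynomial in $h_1,\dots,h_{n-1}$. So the elements
\begin{equation}\label{eq:pQ}
 p_n:=\frac{Q_n}{a_1(s+1)_{n-1}},\qquad n\ge1,
\end{equation}
freely generate $\BR[h_1,h_2,\ldots]$, and we may take them as the indeterminates in \eqref{eq:G}. The type of $Q$ gives $e_mp_{k+m}=E_{s,\ell}(k,m)p_k$ for $k\ge1$. It also gives $e_mp_m=a_m/(a_1(s+1)_{m-1})$, and $e_mp_n=0$ for $n<m$. With \eqref{eq:I0}, this shows that
\[
 X_1=e_1\qquad\text{and}\qquad X_m=\kappa(m-2)!\,\lambda_me_m\quad\text{for }m\ge2.
\]
Note that $R_1=a_1'h_1=0$. Set $G_1:=0$ and
\begin{equation}\label{eq:GR}
 G_n:=-\frac{R_n}{\kappa\,a_2'\,(s'+2)_{n-2}}\qquad\text{for }n\ge2.
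\end{equation}
This polynomial is homogeneous of degree $n$ when $p_j$ is given degree $j$, so it defines a symmetric $w$ through \eqref{eq:G}. The type of $R$ gives $e_mG_{k+m}=E_{s',\ell'}(k,m)G_k$ for $k\ge1$, which is \eqref{eq:XG}. For all three choices of $R$ we have $(n-2)!\,a_n'=a_2'(s'+2)_{n-2}$, so $w(n)=X_nG_n=-\lambda_n$, as required.

Call a series \emph{positive} if each of its coefficients is a polynomial in $Q_1,Q_2,\ldots$ with non-negative coefficients. We have shown that \emph{the candidate belongs to a solution if and only if $-R$ is positive after the terms linear in the $Q_n$ are removed.}

We use one more identity. If $\eta>-1$ and $V:=(D+\eta)^{-1}(ue^{\eta h}-1)$, then
\begin{equation}\label{eq:hV}
 e^{\eta h}=1+\eta V\qquad\text{and}\qquad h=\sum_{j\ge1}\frac{(-\eta)^{j-1}}{j}V^j.
\end{equation}
Indeed, $(D+\eta)(e^{\eta h}-1)=\eta(ue^{\eta h}-1)$, and if $\eta=0$ then $V=h$.\smallskip

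\textbf{Case (A).} Let $d=1/\ell$ and $\eta=sd-1$. Then $ue^{\eta h}=(1+Q)^d$ and $1+R=(1+Q)e^{-sh}$. By \eqref{eq:hV} and the binomial series,
\begin{equation}\label{eq:caseA}
\begin{gathered}
 -R=-Q+(1+Q)\sum_{j\ge1}\gamma_jV^j,\\
 V=(D+\eta)^{-1}\big((1+Q)^d-1\big),\qquad\gamma_j=\frac s{j!}\prod_{i=1}^{j-1}(-s-i\eta).
\end{gathered}
\end{equation}
If $d$ is an integer, then $V$ is positive. If also $s\le1/(d+1)$, then $-\eta\ge s$ and all $\gamma_j\ge0$. This proves sufficiency.

For necessity, fix $N$ and set $Q_n=0$ for $n\ne N$. With $z=Q_Nx^N$, we have $V=\sum_{i\ge1}\binom diz^i/(Ni+\eta)$. For fixed $j\ge2$, as $N\to\infty$,
\[
 N\,[z^j](-R)\longrightarrow\frac sj\binom dj+\frac s{j-1}\binom d{j-1}=s\binom d{j-1}\frac{d(j-1)+2j-1}{j^2(j-1)}.
\]
So all $\binom di$ must be non-negative, which forces $d$ to be an integer. Then $(1+z)V$ has degree $d+1<2d+1$, and therefore $N^2[z^{2d+1}](-R)\to\gamma_2/d^2$. Since $\gamma_2=s(1-s(d+1))/2$, we need $s\le1/(d+1)$.\smallskip

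\textbf{Cases (B) and (C).} Here $ue^{\eta h}=e^Q$, so $V$ is positive. Using \eqref{eq:miura} in case (C), we have
\begin{align}
 -R&=-Q+(1+\eta)h&&\text{in case (B)},\label{eq:caseB}\\
 -R&=-D^2Q+\eta DQ+\tfrac12(DQ)^2+\tfrac12(1-\eta^2)(u^2-1)&&\text{in case (C)}.\label{eq:caseC}
\end{align}
If $\kappa\le\frac12$, then $-1<\eta\le0$. So $h$ is positive by \eqref{eq:hV}, and hence so is $u=1+Dh$. If $\kappa=\frac23$, then $\eta=1$ and the last term of \eqref{eq:caseC} vanishes. This proves sufficiency.

For necessity, recall Pringsheim's theorem: a real power series with finite, non-zero radius of convergence, whose coefficients are eventually of one sign, is singular at the positive point of its circle of convergence. Let $\eta>0$, set $Q_n=0$ for $n\ge2$, and put $z=Q_1x$. By \eqref{eq:hV},
\[
 e^{\eta h}=\psi(z):=\eta\int_0^1t^{\eta-1}e^{tz}\,dt.
\]
This function is entire of exponential type. It is positive and strictly log-convex on $\BR$, so it is not an exponential. By Hadamard's factorization theorem it has a complex zero. Thus $h=\eta^{-1}\log\psi$ and $u^2=e^{2z}/\psi^2$ have finite radii of convergence, but have no singularity on the positive axis. Each therefore has infinitely many coefficients of each sign. This rules out (B), and it rules out (C) unless $\eta=1$.\smallskip

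\textbf{Case (D).} By the definition of $S_\beta$ and by \eqref{eq:miura},
\begin{equation}\label{eq:caseD}
\begin{gathered}
 -R=-Q+\tfrac12(1-\beta^2)(u^2-1),\qquad u^2=\exp(\Lambda_\beta+\Lambda_{-\beta}),\\
 (D^2\mp\beta D)\Lambda_{\pm\beta}=Q+\tfrac12(D\Lambda_{\pm\beta})^2.
\end{gathered}
\end{equation}
If $\kappa\le\frac38$, we may take $\beta\in[0,1)$. Then $n^2\mp\beta n>0$ for $n\ge1$, and induction on the coefficients shows that $\Lambda_\beta$ and $\Lambda_{-\beta}$ are positive. Hence so is $u^2$, which proves sufficiency.

If $\kappa>\frac38$, then $\beta$ is non-zero and purely imaginary. Let $v_\pm:=\exp(-\Lambda_{\pm\beta}/2)$, so that $u=1/(v_+v_-)$. By \eqref{eq:caseD}, $(D^2\mp\beta D)v_\pm=-\frac12Qv_\pm$. Specializing to $Q=z$ as before,
\[
 v_\pm(z)=\sum_{n\ge0}\frac{(-z/2)^n}{n!\,(1\mp\beta)_n}.
\]
These functions are entire of order $\frac12$, so they have zeros, and $u^2$ has a pole. From $D\Lambda_\beta-D\Lambda_{-\beta}=2\beta(u-1)$ we get
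\[
 v_+Dv_--v_-Dv_+=\beta(1-v_+v_-),
\]
so $v_+$ and $v_-$ have no common zero. They are complex conjugates on $\BR$, so neither has a real zero. By Pringsheim's theorem, $u^2$ has infinitely many negative coefficients, and the candidate is ruled out. \qed

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Label a shape with law $P_{k+m}$ uniformly at random. The probability that $B$ is a group and that the restriction to $[k]$ has shape $t$ is the coefficient of $t$ in $\binom{k+m}m^{-1}\sD_mP_{k+m}$. Given this event, the labeling of the restriction is uniform. So Proposition \ref{prop:eigen} gives \eqref{eq:GE}, and the case $m=1$ gives consistency.

The balanced shape on four leaves has probability $1/(3+\theta)$ under $\Yule(\theta)$, probability $1/(4+\theta)$ under $\Unif(\theta)$, and probability $0$ under the comb. It remains to distinguish $\Yule(\theta+1)$ from $\Unif(\theta)$. In these two models, the first split of $\cH_5$ has block sizes $2$ and $3$ with probabilities
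\[
 \frac{7+\theta}{(4+\theta)(5+\theta)}\qquad\text{and}\qquad\frac{9+\theta}{(4+\theta)(6+\theta)}.
\]
These are equal only if $\theta=-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{lem:dich}, a solution has $K\equiv0$ or satisfies \eqref{eq:witt}. Proposition \ref{prop:abelian} shows that those of the first kind form family (a). Those of the second kind are among the candidates of Proposition \ref{prop:cand}, and Proposition \ref{prop:pos} says which candidates occur. A solution determines, and is determined by, the law of $Y$ and the measure $M$. Hence (A) gives family (b), (B) and (C) together give family (c), and (D) gives family (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
A binary exchangeable hierarchy has $\BE(1-Y)=c(1,2)=\frac13$. In families (a), (c) and (d), this expectation is $\alpha/(\alpha+2)$, $\kappa/2$ and $5\kappa/12$, respectively. This leaves $\alpha=1$ in (a), $\kappa=\frac23$ in (c), and nothing in (d). In family (b), with $\ell=1/d$, the expectation is $s(1+s+\ell)/((s+\ell)(2+s))$. It equals $\frac13$ if and only if $2s^2+s=2\ell(1-s)$. But $s\le1/(d+1)$ gives $2\ell(1-s)\ge2s\ge2s^2+s$, with equality throughout only for $s=\frac12$ and $d=1$.

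So there are at most three binary solutions. The Yule, uniform and comb models are Markov branching \cite{Aldous}. The first two have group elimination by Theorem \ref{thm:counter}, and the comb has it because every restriction of a comb is a comb.
\end{proof}

\section{Complements}\label{sec:comp}

\subsection{Known models in the classification}

The splitting rules of Theorem \ref{thm:class} are given by \eqref{eq:string}, and by substituting \eqref{eq:pQ} and \eqref{eq:caseA}--\eqref{eq:caseD} into \eqref{eq:GR}. Below, $\propto$ hides a factor that depends only on $n=n_1+\dots+n_r$, and $r\ge2$.

\emph{Strings of beads.} For $\alpha\in(0,1)$ and $j\ge1$, the rate $\omega(k,j)$ is a constant multiple of $\int_0^1x^k(1-x)^j\,x^{\alpha-1}(1-x)^{-\alpha-1}dx$. So at each split a fraction $x$ of the mass continues as one block, and the rest breaks into singletons. The measure $x^{\alpha-1}(1-x)^{-\alpha-1}dx$ is that of the $(\alpha,\alpha)$ regenerative composition \cite{GPregen}. Thus the hierarchy is sampled from a segment carrying an $(\alpha,\alpha)$-string of beads \cite{PW}.

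\emph{Stable trees.} In case (A) with $d=1$, put $a=1/(1-s)\in(1,2]$. Then $V=\sum_n(s)_{n-1}p_nx^n$ and $1+R=(1-D)(1-V/a)^a$. Therefore
\[
 w(n_1,\dots,n_r)\propto a^{-r}(2-a)_{r-2}\prod_i(1-1/a)_{n_i-1},
\]
which is the splitting rule of the stable tree of index $a$; see \cite{HPW,MPW}. At $a=2$ this is the uniform model.

\emph{The trees of Haas and Stephenson.} In case (A) with $s=1/(d+1)$, we have $\eta=-s$, $-R=-Q+s(1+Q)V$ and $Q_n=(s)_np_n$. Let $(W_0,\dots,W_d)$ have the Dirichlet$(s,\dots,s)$ law. For non-negative integers $n_0,\dots,n_d$ with sum $n>n_0$,
\[
 \BE\left[\frac{\prod_iW_i^{n_i}}{1-W_0}\right]=\frac{\prod_i(s)_{n_i}}{(n-1)!\,(n-n_0-s)}.
\]
Up to the factor $(n-1)!$, this is the term of $(1+Q)V$ indexed by $(n_0,\dots,n_d)$. So the dislocation measure is the Dirichlet law weighted by $1/(1-W_0)$, as in \cite[Theorem 1.1]{HS} with $k=d+1$.

\emph{The nested Chinese restaurant and the Yule model.} In case (B) with $\kappa=\frac12$, we have $h=D^{-1}(e^Q-1)$ and $w\propto\prod_i(n_i-1)!$. So each block splits by the Ewens formula with parameter $1$. In case (C) with $\kappa=\frac23$, the only non-linear term is $\frac12(DQ)^2$. So $w(k,m)\propto k!\,m!$, which is the Yule splitting rule.

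\subsection{Directions for further study}\label{sec:open}

(1) Are $\Yule(\theta)$, $\Unif(\theta)$ and the comb the only binary exchangeable hierarchies with the group elimination property? We know of no others. Our method does not decide this, because Lemma \ref{lem:comm} needs the law of the hierarchy inside a deleted group.\medskip

(2) The stable trees and the trees of \cite{HS} arise from simple growth rules. Find such rules for the rest of family (b), and for families (c) and (d). In particular, is there a probabilistic reason for the threshold $\kappa=\frac38$?\medskip

(3) Which multifurcating members of Theorem \ref{thm:class} can be deformed at the root, as in Definition \ref{def:growth}, without losing group elimination?

\end{document}
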